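\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\sloppy

\centerline{\large\bf A dynamical solution to the $\mu$-problem}
\centerline{\large\bf in semisimple grand unification}
\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Higgs mass parameter $\mu$ is derived in a four-dimensional $SU(5)\times SU(5)_H$ theory with a discrete R-symmetry. Both gauge couplings are asymptotically free, and the most general renormalizable superpotential has no mass parameter. The $SU(5)_H$ dynamics generates the unification scale and leaves $Z_4^R$ unbroken. The massless fields are those of the minimal supersymmetric standard model and one decoupled Abelian vector multiplet. The $SU(5)_H$ coupling drops out of the relations among the standard gauge couplings. Gaugino condensation then induces $\mu$ of order $m_{3/2}$ through renormalizable couplings.
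\end{abstract}

\section{Introduction}

Supersymmetry keeps the weak scale stable against radiative corrections, and gaugino condensation in a hidden sector can explain why the gravitino mass $m_{3/2}$ lies far below the Planck mass $M_{pl}$. The minimal supersymmetric standard model (MSSM) points to a third scale as well, since its gauge couplings nearly meet at $M_G\sim10^{16}$ GeV. Its superpotential is
\begin{equation}
W^{MSSM}=W^0+\mu H_1H_2 ,
\end{equation}
where $W^0$ contains the Yukawa couplings. Electroweak breaking needs $\mu$ near the soft masses, although supersymmetry would allow it to be as large as $M_G$ or $M_{pl}$. In a unified theory this $\mu$-problem is sharper, because the color-triplet partners of $H_1$ and $H_2$ must be superheavy.

Supergravity offers several ways to relate $\mu$ to $m_{3/2}$ \cite{mu,shift}. Matsuda \cite{matsuda} coupled the order parameter of gaugino condensation to $m^2+\lambda H_1H_2$ by means of a $U(1)_R$ symmetry, and estimated $\mu\sim m_{3/2}$. That model is not unified, and its symmetry is explicitly broken by the constant which cancels the vacuum energy. Discrete R-symmetries do better \cite{kmy,lee}. In particular, $Z_4^R$ forbids the bare $\mu$-term together with the proton decay operators of dimension four and five.

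The remaining difficulty is to keep such a symmetry when the unified group breaks. Consider a four-dimensional theory with finitely many fields. If an unbroken R-symmetry commutes with an $SU(5)$ containing the standard gauge group $G_{SM}$, there must be massless charged fields beyond the MSSM \cite{nogo}. This theorem has recently been given a complete proof \cite{chen}. Harigaya, Ibe and Suzuki \cite{his} found a similar obstruction for product groups in which the couplings unify automatically.

The known way out in four dimensions is the $SU(5)\times U(3)_H$ model of Izawa and Yanagida and its variants \cite{pgu}. It has an Abelian factor which is not asymptotically free. The scale $M_G$ is supplied by hand or by a further sector \cite{ikny}, and two hypercolor couplings must be chosen large at that scale for the standard couplings to meet. Attempts to do without the Abelian factor left massless fields of unit charge \cite{hiy}, or $({\bf3},{\bf2})$ multiplets whose masses require R-breaking \cite{iy}.

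In this letter we construct a semisimple, asymptotically free model which has none of these defects. To our knowledge it is the first such model with an unbroken R-symmetry and no light charged exotics. We take the hyperquarks and the missing partner mechanism from \cite{pgu}. Dynamical breaking of the unified group was studied in \cite{dyn}, and mixing a discrete symmetry with a gauge transformation is familiar from \cite{witten}. The new step is to break the hypercolor group with an adjoint field that \emph{carries R-charge}. The R-symmetry survives in combination with a Weyl reflection, and this combination allows masses for the fields that would otherwise stay light.

\section{A dynamical solution to the $\mu$-problem}

The gauge group is $SU(5)_G\times SU(5)_H$. We impose a single symmetry $Z_8^R$, under which $\theta$ has charge 1 and the superpotential has charge 2. The chiral superfields are
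\begin{equation}
\begin{array}{c|cccccccccc}
 &\Phi&X&Q&\bar Q&q&\bar q&H&\bar H&{\bf10}&\bar{\bf5}\\ \hline
SU(5)_G&1&1&\bar5&5&1&1&5&\bar5&10&\bar5\\
SU(5)_H&24&1&5&\bar5&5&\bar5&1&1&1&1\\
Z_8^R&6&6&0&4&2&2&0&4&1&5
\end{array}
\end{equation}
with three families of ${\bf10}+\bar{\bf5}$. The last four charges are those of the $Z_8^R$ of \cite{lee}. The one-loop coefficients are $b_G=15-5-1-6=3$ and $b_H=15-5-6=4$, so both factors are asymptotically free.

The $SU(5)_H$ anomaly of $Z_8^R$ vanishes. Indeed, the zero modes of the gauginos, $\Phi$, $Q$, $\bar Q$, $q$ and $\bar q$ carry total charge $10+50-5+15+1+1=72\equiv0$ mod 8. The $SU(5)_G$ anomaly is $34\equiv2$, so the symmetry is violated by instantons of negligible weight $e^{-8\pi^2/g_G^2}$. If desired, this anomaly can be cancelled as in \cite{kmy}, by a complete ${\bf5}+\bar{\bf5}$ with charges 3 and 5 and a mass of order $m_{3/2}$. We omit this pair and treat $SU(5)_G$ perturbatively.

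The field $X$ has charge 6, and the bilinears $X^2$, $\Tr\Phi^2$, $\bar QQ$, $\bar qq$ and $\bar HH$ have charge 4. Terms odd in the quarks and leptons have odd charge. The most general renormalizable superpotential is therefore purely cubic:
\begin{align}
W={}&y\,\bar Q(\Phi+\lambda_1X)Q+y'\,\bar q(\Phi+\lambda_2X)q
+\kappa\,\Tr\!\left(\tfrac13\Phi^3+\tfrac12\lambda_0X\Phi^2\right)\nonumber\\
&+h\,\bar qQH+\bar h\,\bar H\bar Qq+\lambda X\bar HH+\lambda'X^3+W^0 .
\label{W}
\end{align}
Here $W^0$ consists of ${\bf10}\,{\bf10}\,H$ and ${\bf10}\,\bar{\bf5}\,\bar H$. We define
\begin{equation}
\alpha=\lambda_0+3\lambda_1,\qquad \beta=\lambda_0+2\lambda_1+\lambda_2 ,
\end{equation}
and assume that $y,y',\kappa,h,\bar h,\alpha,\beta$ and $\alpha+\beta$ are non-zero.

We first switch off the couplings of $X$. The classical theory then has the flat direction
\begin{equation}
\Phi=\diag(0,0,0,\phi,-\phi),\qquad Q=\bar Q=\diag(v,v,v,0,0),\qquad yv^2=\kappa\phi^2 ,
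\label{flat}
\end{equation}
with all other fields zero. The $D$-terms vanish, $\Phi Q=\bar Q\Phi=0$, and $yQ\bar Q+\kappa\Phi^2$ is proportional to the unit matrix, as the equation for the traceless $\Phi$ requires.

The unbroken gauge algebra is that of $G_{SM}\times U(1)'$. Color is the diagonal of the two $SU(3)$ subgroups, and weak isospin lies in $SU(5)_G$. Hypercharge is $\diag(-\frac13,-\frac13,-\frac13,\frac12,\frac12)$ in both factors. The generator of $U(1)'$ is $\diag(0,0,0,1,-1)$ in $SU(5)_H$.

Let $r$ be the square of the generator of $Z_8^R$. It reverses the signs of $\Phi,X,q,\bar q$ and $W$, and leaves $Q,\bar Q,H,\bar H$ fixed. The gauge transformation
\begin{equation}
w={\bf1}_3\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}\in SU(5)_H
\end{equation}
also reverses $\langle\Phi\rangle$, and it fixes $\langle Q\rangle$ and $\langle\bar Q\rangle$. Hence $rw$ is unbroken. It has order four and commutes with $G_{SM}$. Under it the quarks and leptons have charge 1 and the Higgs fields have charge 0, so it is the $Z_4^R$ of \cite{kmy,lee}. It also reverses the $U(1)'$ gauge field, which forbids kinetic mixing with hypercharge.

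Next we find the spectrum. Apart from the families there are 95 chiral components, of which $48-13=35$ are eaten. We use the complexified gauge transformations to remove the 14 entries of $\Phi$ outside the blocks $3+1+1$. We also remove the 12 entries of $Q,\bar Q$ which join the first three hypercolors to weak isospin. The last 9 transformations make the upper $3\times3$ blocks of $Q$ and $\bar Q$ equal, and we write this common block as $v+P$. Then
\begin{equation}
\Phi=\diag\left(A,\ \phi+\delta-\tfrac12\tr A,\ -\phi-\delta-\tfrac12\tr A\right),
\end{equation}
where $A$ is a $3\times3$ matrix. Let $\pm$ label the last two hypercolors and $T$ the triplets. The quadratic part of (\ref{W}) is
\begin{align}
W_2={}&2\,\tr\!\left[A\,(yvP-\kappa\phi\,\delta)\right]
+v\left(h\,\bar q_TH_T+\bar h\,\bar H_Tq_T\right)\nonumber\\
&+\phi\sum_{\pm}\pm\left(y\,\bar Q_\pm Q^\pm+y'\,\bar q_\pm q^\pm\right).
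\label{W2}
\end{align}
The three terms give masses to 18, 12 and 24 of the remaining 60 components. The six left over are $X$, the coordinate along (\ref{flat}), and the doublets $H_1\subset\bar H$ and $H_2\subset H$. None of them has $U(1)'$ charge.

The effective superpotential of these six fields is odd in $X$ because of $Z_4^R$. When the couplings of $X$ are restored, it is therefore
\begin{equation}
W_{eff}=X\left\langle\frac{\partial W}{\partial X}\right\rangle_{X=0}+O(X^3).
\label{lin}
\end{equation}

We evaluate (\ref{lin}) with the exact solution of Cachazo, Seiberg and Witten \cite{csw}, which we now state. Take a $U(N)$ theory with $N_f<2N$ flavors and superpotential $\Tr U(\Phi)+\bar{\cal Q}(\Phi+\hat m){\cal Q}$. Define
\begin{equation}
\begin{gathered}
T(z)=\Big\langle\Tr\frac1{z-\Phi}\Big\rangle,\qquad
M(z)=\Big\langle\bar{\cal Q}\frac1{z-\Phi}{\cal Q}\Big\rangle,\\
R(z)=-\frac1{32\pi^2}\Big\langle\Tr\frac{{\cal WW}}{z-\Phi}\Big\rangle,\qquad
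u(z)=U'(z)-R(z).
\end{gathered}
\end{equation}
The product $uR$ is a polynomial of lower degree than $U'$. Thus $R$ and $u$ are the two branches of one function on a double cover of the $z$-plane. Let $z_I$ be the zeros of $\det(z+\hat m)$. The matrix $M(z)$ is diagonal together with $\hat m$, and
\begin{equation}
M(z)_I=\frac{R(z)+M_I}{z-z_I},\qquad (u-R)\,T+\tr M(z)=[U'T]_+ ,
\label{anom}
\end{equation}
where $[\ ]_+$ is the polynomial part. The meson eigenvalue $M_I$ is $-u(z_I)$ if the flavor $I$ has a classical expectation value, and $-R(z_I)$ otherwise. Finally, $T=d\ln\psi/dz$, where $\psi$ is single-valued on the cover and $\psi\sim z^N$ at infinity on the first sheet. Its values on the two sheets obey
\begin{equation}
\psi\tilde\psi=\Lambda^{2N-N_f}\det(z+\hat m).
\label{norm}
\end{equation}
Coincident $z_I$ are understood as a limit.

In our case $N=5$, $N_f=6$ and ${\cal Q}=(\sqrt y\,Q,\sqrt{y'}\,q)$, and likewise for $\bar{\cal Q}$. The rescaling gives $\Lambda^4=y^5y'\Lambda_H^4$, where $\Lambda_H$ is the holomorphic scale of $SU(5)_H$. A Lagrange multiplier $\xi$ imposes $\Tr\Phi=0$, so that $U'=\kappa z^2-\xi$. The Higgs doublets enter as off-diagonal masses:
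\begin{equation}
\det(z+\hat m)=z^4(z^2-z_0^2),\qquad z_0^2=\frac{h\bar h}{yy'}H_1H_2 .
\end{equation}
By $Z_4^R$, $\langle\Tr{\cal WW}\Phi^k\rangle$ vanishes for even $k$. Hence $R$ is even in $z$, and $uR$ is a constant $c$. The six meson eigenvalues are $(x,x,x,x',n,n)$, where
\begin{equation}
x=-u(0),\qquad x'=-R(0),\qquad n=-R(\pm z_0).
\end{equation}
In particular $x+x'=\xi$ and $xx'=c$. Classically $x=yv^2$, and we use $x$ as the coordinate along the flat direction.

Each eigenvalue satisfies $M_I^2+U'(z_I)M_I+c=0$. Together with $u+R=U'$ and $uR=c$, this gives
\begin{equation}
(u+M_I)(R+M_I)=\kappa M_I(z^2-z_I^2),\qquad (u+x)(u+x')=\kappa z^2u .
\label{id}
\end{equation}
The first identity implies $\tr M(z)=\kappa z\sum_IM_I/(u+M_I)$. We also have $[U'T]_+=5\kappa z$ and $(u-R)\,du/u=2\kappa z\,dz$. The second equation of (\ref{anom}) then becomes
\begin{equation}
T\,dz=\frac12\Big(5-\sum_I\frac{M_I}{u+M_I}\Big)\frac{du}u
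=\frac12\,d\ln\frac{\prod_I(u+M_I)}u .
\end{equation}
The second identity in (\ref{id}) lets us take the square root, and the first gives the product over the two sheets:
\begin{equation}
\psi=\frac{z\,(u+x)(u+n)}{\kappa^2},\qquad
\psi\tilde\psi=\frac{xn}{\kappa^2}\,z^4(z^2-z_0^2).
\end{equation}
Since $T$ is odd in $z$, $\Tr\Phi=0$ holds for every $x$, and the flat direction is not lifted. Comparing with (\ref{norm}), and solving the quadratic equation obeyed by $n$ for $x'$, we obtain
\begin{equation}
n=\frac{\kappa^2\Lambda^4}{x},\qquad x'=n-\frac{\kappa z_0^2\,n}{x-n}.
\label{deform}
\end{equation}

The $1/z$ term of (\ref{anom}) gives $\kappa\langle\Tr\Phi^2\rangle=5\xi-\sum_IM_I=2x+4x'-2n$. The two flavors mixed by the doublets have the same eigenvalue $n$, so $y\langle\bar QQ\rangle=3x+x'+n$ and $y'\langle\bar qq\rangle=n$. Inserting these in (\ref{lin}), we find
\begin{equation}
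W_{eff}=X\left(\alpha x+\beta\,\frac{\kappa^2\Lambda^4}x+\lambda_{eff}H_1H_2\right)+O(X^3),
\label{Weff}
\end{equation}
where
\begin{equation}
\lambda_{eff}=\lambda-(2\lambda_0+\lambda_1)\,\frac{\kappa h\bar h}{yy'}\,\frac n{x-n}.
\end{equation}
The bracket in (\ref{Weff}) is exact in the hypercolor dynamics. It has the form $m^2+\lambda H_1H_2$ used in \cite{matsuda}, with $m^2$ replaced by a dynamical quantity.

The superpotential (\ref{Weff}) has supersymmetric vacua at $X=H_1=H_2=0$ and
\begin{equation}
x=x_0=\pm\kappa\Lambda^2\sqrt{-\beta/\alpha},\qquad
y\langle\bar Q^iQ_j\rangle=x_0\,\diag\Big(1,1,1,-\frac\alpha\beta,-\frac\alpha\beta\Big).
\label{vac}
\end{equation}
This condensate breaks $SU(5)_G$ to $G_{SM}$ at a scale set by $\Lambda$. It breaks $Z_8^R$ to $Z_4^R$, and $\langle W\rangle=0$. The term $2\alpha X(x-x_0)$ in (\ref{Weff}) makes $X$ and $x$ heavy. Only the MSSM and the $U(1)'$ vector multiplet remain massless.

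For $|\alpha|\ll|\beta|$ we have $|\phi/\Lambda|^4\simeq|\beta/\alpha|\gg1$. The vacuum is then weakly coupled, and (\ref{W2}) establishes the spectrum directly. For other values of $\alpha/\beta$ we continue this vacuum holomorphically. At $z_0=0$ the double cover is
\begin{equation}
(u-R)^2=(\kappa z^2-x-n)^2-4\kappa^2\Lambda^4 ,
\end{equation}
which agrees with the curve of the $N=2$ theory at the root of its rank-three non-baryonic branch \cite{aps}. It degenerates only at $x=n$, that is, at $\alpha+\beta=0$. We make the usual assumption that new massless states appear only at singularities of the exact solution. The spectrum is then the same for all the couplings we have allowed.

We now check that the gauge couplings unify. In perturbation theory the holomorphic couplings run only at one loop \cite{sv}. A heavy chiral multiplet contributes minus its Dynkin index to the coefficient $b_i$, and a heavy vector multiplet contributes twice its index. With hypercharge normalized as in $SU(5)$, the heavy charged fields are
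\begin{equation}
\begin{array}{l|c|c}
 &(b_1,b_2,b_3)&\text{holomorphic mass}\\ \hline
\text{vectors }({\bf3},{\bf2})_{-5/6}+c.c.,\ ({\bf8},{\bf1})_0&(10,6,10)&v\\
\text{vectors }2\times({\bf3},{\bf1})_{-5/6}+c.c.&(10,0,4)&\phi\\
A,\ P&(0,0,-6)&yv\\
Q^\pm,\ \bar Q_\pm&(-5,-2,-2)&y\phi\\
q^\pm,\ \bar q_\pm&(-\frac35,0,0)&y'\phi\\
\text{each of the two triplet pairs}&(-\frac25,0,-1)&hv,\ \bar hv
\end{array}
\end{equation}
As a check, adding the MSSM values $b_i^0=(-\frac{33}5,-1,3)$ gives $(7,3,7)$. This equals $(b_G+b_H,\,b_G,\,b_G+b_H)$, as the embedding requires. At a low scale $E$ we write
\begin{equation}
\frac{8\pi^2}{g_i^2(E)}=\frac{8\pi^2}{g_G^2(v)}+b_i^0\ln\frac E{|v|}+\Delta_i .
\end{equation}
Each heavy multiplet of mass $m$ adds $b_i\ln|m/v|$ to $\Delta_i$. For $i=1,3$ there is also the hypercolor term, which (\ref{vac}) fixes:
\begin{equation}
\frac{8\pi^2}{g_H^2(v)}=4\ln\Big|\frac v{\Lambda_H}\Big|=\ln\Big|\frac{\beta\kappa^2y^3y'}\alpha\Big| .
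\end{equation}
Using $\phi^2/v^2=y/\kappa$, we find
\begin{equation}
\Delta_1=\ln\Big|\frac\beta\alpha\Big|+\frac15\ln\Big|\frac{yy'^2}{\kappa h^2\bar h^2}\Big|,\qquad
\Delta_2=\ln\Big|\frac\kappa{y^3}\Big|,\qquad
\Delta_3=\ln\Big|\frac{\beta\kappa y'}{\alpha y^4h\bar h}\Big| ,
\label{thr}
\end{equation}
up to numerical constants and instanton corrections of order $\alpha/\beta$.

The hypercolor gauge coupling has been traded for $M_G$ and does not appear in (\ref{thr}). By dimensional analysis the same holds for any $\alpha/\beta$, since $\Lambda$ is the only scale. As in minimal $SU(5)$, the thresholds are logarithms of superpotential couplings, to be compared with $8\pi^2/g_G^2\simeq150$. No gauge coupling has to be adjusted to be large at $M_G$.

We finally break supersymmetry by gaugino condensation, in the manner of \cite{cond}. The hidden sector is an $SU(4)$ Yang-Mills theory, whose eight gaugino zero modes make $Z_8^R$ non-anomalous. Its kinetic function $f$ depends on a neutral field $Z$ with Planck-suppressed couplings. The condensate gives $W_{hid}\propto e^{-2\pi^2f(Z)}$ and breaks $Z_4^R$ spontaneously to R-parity. Setting $M_{pl}=1$, we take $K=|Z|^2$ and a cubic $f$ such that
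\begin{equation}
W_{hid}=m_{3/2}\,e^{\gamma(Z)},\qquad
\gamma=\sqrt3\,Z-\frac{Z^2}2+\frac{Z^3}{3\sqrt3}.
\end{equation}
Then $|Z^*+\gamma'|^2-3=2|Z|^2+O(|Z|^3)$. Hence $Z=0$ is a local minimum with broken supersymmetry and zero energy. The minimum is non-degenerate and survives small changes of $f$, so only the vacuum energy is tuned. No R-breaking constant is added.

The heavy fields may be eliminated by their supersymmetric equations of motion, up to corrections of order $m_{3/2}$ over their masses \cite{shift}. From (\ref{Weff}),
\begin{equation}
x=x_0-\frac{\lambda_{eff}}{2\alpha}H_1H_2+\dots
\end{equation}
We take canonical kinetic terms, with $\Tr\Phi^\dagger\Phi$ for the adjoint, and let $\Lambda_H$ and the couplings in (\ref{W}) be independent of $Z$. At weak coupling the K\"ahler potential along (\ref{flat}) is $6|v|^2+2|\phi|^2=(6/|y|+2/|\kappa|)\,|x|$. The shift of $x$ therefore generates
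\begin{equation}
K\supset\eta H_1H_2+h.c.,\qquad
\eta=-\frac{\lambda_{eff}}{2\alpha}\Big(\frac3{|y|}+\frac1{|\kappa|}\Big)\frac{|x_0|}{x_0}.
\end{equation}
The $F$-term potential of $Z$ and the doublets is now
\begin{equation}
V=e^K|W_{hid}|^2\left(|Z^*+\gamma'|^2-3+|H_1^*+\eta H_2|^2+|H_2^*+\eta H_1|^2\right),
\end{equation}
and the Higgsino mass is $\mu=\eta\,m_{3/2}$ \cite{mu}. Expanding at $Z=0$, we find soft masses $m_{3/2}^2$ and a term $B\mu H_1H_2+h.c.$, with
\begin{equation}
|\mu|=\Big|\frac{\lambda_{eff}}{2\alpha}\Big|\Big(\frac3{|y|}+\frac1{|\kappa|}\Big)m_{3/2},
\qquad B=2m_{3/2}.
\label{result}
\end{equation}
These values hold at $M_G$, to leading order in loops and in $\alpha/\beta$. The ratio $\mu/m_{3/2}$ contains only renormalizable couplings, with no power of $M_G/M_{pl}$.

Planck-suppressed operators do not spoil this result. The mass matrix of the heavy fields is non-singular, so small invariant perturbations move the vacuum without changing its symmetry. The unbroken $Z_4^R$ then keeps $\mu=0$ to all orders until the hidden gauginos condense. It also suppresses the dimension-five proton decay operators by $m_{3/2}$. Since $\bar HH$ has $Z_8^R$ charge 4, its direct couplings to the hidden sector need a factor $x/M_{pl}^2$ and give only a small correction to (\ref{result}). The neutrino mass operator $(\bar{\bf5}H)^2$ is allowed.

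There is no conflict with the no-go theorems. In the weakly coupled description, color and hypercharge have components in $SU(5)_H$, and $G_{SM}$ does not lie in an $SU(5)$ commuting with $rw$, as \cite{nogo,chen} require. Ref.~\cite{his} matches anomalies separately in the Higgs sector and in the sector which breaks the unified group. Here the couplings $h$ and $\bar h$ mix the two, so only their sum must match. It does: the color and weak anomalies of $Z_4^R$ in the MSSM are $6$ and $4-2$, which agree modulo 4.

\section{Conclusion}

We have obtained $\mu\sim m_{3/2}$ from an R-symmetry and gaugino condensation in a semisimple, asymptotically free unified theory in four dimensions. One symmetry, $Z_8^R$, forbids every mass parameter of the unified sector. The hypercolor dynamics fixes $M_G$, splits the doublets from the triplets and preserves $Z_4^R$, with no light charged exotics.

The vacuum (\ref{vac}) is exact in the hypercolor dynamics. The spectrum was computed at weak coupling and extended by holomorphy. The coefficients in (\ref{result}) depend on the K\"ahler potential and are controlled only for $|\alpha|\ll|\beta|$. The measured gauge couplings favor moderate $|\beta/\alpha|$, where (\ref{result}) is an estimate.

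We have not classified the other vacua, nor corrected the minimal $SU(5)$ mass relations of the light families. Monopoles, domain walls and heavy $U(1)'$-charged states must be diluted by inflation.

\end{document}
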